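\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=27mm]{geometry}
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\ty}[1]{\mathrm{#1}}
\newcommand{\cR}{\mathcal{R}}

\title[Tetrahedron equations of mixed oscillator--Weyl type]{Tetrahedron Equations of Mixed Oscillator--Weyl Type:\\ Proof of the Kuniba--Matsuike--Yoneyama Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{81R12, 82B23, 17B37}

\begin{document}

\begin{abstract}
Kuniba, Matsuike and Yoneyama solved the $RLLL$ relation of the quantized six-vertex model when each quantum space carries either the Fock representation (O) of the $q$-oscillator algebra or the coordinate representation (Z) of the $q$-Weyl algebra. They conjectured that their solutions obey the tetrahedron equation $RRRR=RRRR$ in a number of mixed cases where the sums are finite. We prove the conjecture and decide all $64$ types. For $25$ types the sums are finite and the equation holds. The proof rests on a cyclic symmetry realized by partial transposition. For generic parameters and $|q|\neq1$, another $38$ types contain divergent series. The last type is false even when its series converge.
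\end{abstract}

\maketitle

\section{Introduction}

In \cite{KMY}, Kuniba, Matsuike and Yoneyama studied the relation
\begin{equation}\label{RLLL}
R\,L_3L_2L_1=L_1L_2L_3\,R,
\end{equation}
where $L_\nu$ is a six-vertex matrix whose weights act on an infinite-dimensional space $M_\nu$, and $R$ is a matrix on $M_1\otimes M_2\otimes M_3$. If all three spaces are Fock spaces, $R$ is the well-known solution \cite{BS,KV} of Zamolodchikov's tetrahedron equation \cite{Zam}
\begin{equation}\label{TE}
R_{124}R_{135}R_{236}R_{456}=R_{456}R_{236}R_{135}R_{124}.
\end{equation}
By replacing some of the Fock spaces (O) with a representation (Z) of the $q$-Weyl algebra, they obtained new solutions of \eqref{RLLL}. Accordingly there are $64$ versions of \eqref{TE}, labeled by words of length six in O and Z. In \cite[Section~6]{KMY} they list a number of types for which the sums in \eqref{TE} are finite, such as OZOOOO, ZZOOOO and OOOZZO, and conjecture that \eqref{TE} holds for them.

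In this paper we prove the conjecture and determine what happens for every other type. We begin with the definitions. Throughout, $q\in\C^\times$ is not a root of unity. Our conventions on infinite matrices are collected in Section~\ref{sec:notation}.

\begin{Definition}[site and $L$ operator]\label{def:site}
A \emph{site} consists of numbers $r,s,f,g\in\C^\times$ and matrices $X^{\pm1},A,B$ on a space $M$ such that, with $K=fX$ and $H=gX$,
\begin{equation}\label{alg}
XA=qAX,\qquad XB=q^{-1}BX,\qquad AB=rs+q^{-1}KH,\qquad BA=rs+qKH.
\end{equation}
Attach a copy of $V=\C v_0\oplus\C v_1$ to each of two \emph{lines} $\alpha,\beta$. The operator $L=L_{\alpha\beta}$ on $V\otimes V\otimes M$ is $r$ on $v_0\otimes v_0$, is $s$ on $v_1\otimes v_1$, and is
\[
\begin{pmatrix}K&A\\ B&H\end{pmatrix}\qquad\text{in the basis } v_1\otimes v_0,\ v_0\otimes v_1 .
\]
The \emph{dual site} is obtained from the transposed matrices:
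\begin{equation}\label{dual}
(r,s,f,g,X,A,B)^\vee=\bigl(s,\ r,\ -qf,\ -q^{-1}g,\ X^t,\ B^t,\ A^t\bigr).
\end{equation}
\end{Definition}

\begin{Definition}[types]\label{def:types}
We consider sites of the following types.
\begin{itemize}
\item[(O)] $M$ has the basis $\ket m$, $m\ge0$, with $X\ket m=q^m\ket m$, $A\ket m\in\C^\times\ket{m+1}$, $B\ket{m+1}\in\C^\times\ket m$ and $B\ket0=0$. This forces $fg=-qrs$.
\item[(Z)] $M$ has the basis $\ket m$, $m\in\Z$, with $X\ket m=\ket{m-1}$ and $A\ket m=q^m\ket m$.
\item[(X)] $M$ has the basis $\ket m$, $m\in\Z$, with $X\ket m=q^m\ket m$ and $A\ket m=\ket{m+1}$.
\end{itemize}
In the last two cases $B=A^{-1}(rs+q^{-1}KH)$, and the dual sites are said to have types $\ty Z^\vee$ and $\ty X^\vee$. The dual of a site of type O has type O. Every site below has one of these five types.
\end{Definition}

In the notation of \cite{KMY} we have $f=tw$, $g=-qt$ and $A=Z$. Their $L^O_\mu$ is the site of type O with $r=s=1$, $f=\mu$ and $A\ket m=\ket{m+1}$.

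\begin{Definition}[solution]
Given three sites, let $L_1,L_2,L_3$ act on the pairs of lines $\alpha\beta$, $\alpha\gamma$, $\beta\gamma$. A \emph{solution} for these sites is any matrix $R=\bigl(R^{a,b,c}_{i,j,k}\bigr)$ that satisfies \eqref{RLLL}. Given six sites, each factor of \eqref{TE} denotes a solution for the three sites in its subscript.
\end{Definition}

Equation \eqref{TE} is linear in each factor, so the normalization of the solutions plays no role. A matrix element of either side is a sum over six \emph{internal} indices, one for each site. The other twelve indices are called \emph{external}.

\subsection{Main results}

We identify the six sites with the pairs of four lines $\alpha,\beta,\gamma,\delta$:
\begin{equation}\label{labels}
1=\alpha\beta,\quad 2=\alpha\gamma,\quad 3=\alpha\delta,\quad 4=\beta\gamma,\quad 5=\beta\delta,\quad 6=\gamma\delta .
\end{equation}
A partition of the lines into two non-empty parts defines a \emph{cut}, namely the set of sites that join the two parts. There are seven cuts. When the lines are placed on a circle, only $\alpha\gamma|\beta\delta$ is crossing.

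\begin{Definition}[non-crossing type]
Six sites have \emph{non-crossing type} if some cut other than $\alpha\gamma|\beta\delta$ consists of sites of type O. Equivalently, the sites not of type O all lie in one of the sets
\[
\{1,2,4\},\quad\{1,3,5\},\quad\{2,3,6\},\quad\{4,5,6\},\quad\{1,6\},\quad\{3,4\}.
\]
\end{Definition}

Counting by the number of letters Z, there are $1+6+14+4=25$ non-crossing types in $\{\ty O,\ty Z\}^6$.

\begin{Theorem}\label{thm:main}
Suppose that the six sites have non-crossing type, and let $R_{124}$, $R_{135}$, $R_{236}$, $R_{456}$ be arbitrary solutions. Then every matrix element of either side of \eqref{TE} is a sum with finitely many non-zero terms, and \eqref{TE} holds.
\end{Theorem}

The next theorem shows that the hypothesis is sharp.

\begin{Theorem}\label{thm:sharp}
Suppose that the type belongs to $\{\ty O,\ty Z\}^6$ and is not non-crossing, and that the four solutions are non-zero.
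\begin{enumerate}
\item For the type $\ty{OZOOZO}$ there is a matrix element for which \eqref{TE}, after the finite sums over the two internal indices of type $\ty Z$ are carried out, reads
\[
c\sum_{n\ge0}q^{-2n}=0,\qquad c\neq0 .
\]
\item For the other $38$ types, assume that $q$ and the parameters of the sites of type $\ty Z$ are generic. Then some matrix element of one side of \eqref{TE} has infinitely many non-zero terms. If $|q|\neq1$, it can be chosen so that these terms are unbounded.
\end{enumerate}
\end{Theorem}

\begin{Corollary}
For a type in $\{\ty O,\ty Z\}^6$, non-zero solutions, parameters generic as above and $|q|\ne1$, the following are equivalent: \textup{(a)} all sums in \eqref{TE} are finite; \textup{(b)} all sums in \eqref{TE} converge absolutely and \eqref{TE} holds; \textup{(c)} the type is non-crossing.
\end{Corollary}

Thus every type with finite sums is covered by Theorem~\ref{thm:main}, which has no genericity assumption. In particular, the conjecture of \cite{KMY} is true.

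\subsection{Several remarks}\mbox{}

\noindent{\bf 1.2.1.}
The type OOOOOO is classical \cite{BS,KV}; see also \cite{Kuniba}. The usual argument, which appears in \cite{Kor} in another setting, shows that both sides of \eqref{TE} intertwine the same two products of six $L$ operators, and then appeals to irreducibility. We use its first half (Lemma~\ref{lem:six}). In the mixed types a solution need not be an operator on $M_1\otimes M_2\otimes M_3$, and uniqueness fails: for the type ZZZ the solution space of \eqref{RLLL} is four-dimensional \cite[Section~3.1]{KMY}. We replace irreducibility by a reduction to the vacuum of the cut.

\smallskip\noindent{\bf 1.2.2.}
The closest later work is that of Inoue, Kuniba, Sun, Terashima and Yagi \cite{IKSTY}. They construct a product of four quantum dilogarithms that satisfies \eqref{TE} as an operator identity, and they recover the solutions of types OOO and ZZZ from its matrix elements. The identities considered here concern sums of products of matrix elements, with different representations on different spaces. We do not use \cite{IKSTY}, and Theorem~\ref{thm:sharp} does not contradict it.

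\smallskip\noindent{\bf 1.2.3.}
Spatial symmetries and partial transpositions of three-dimensional vertex weights have a long history; see \cite{BMV,KMS}. The formula for $L^{-1}$ behind \eqref{dual} is in \cite{KMY}, and relations for the quantized six-vertex model with reversed lines appear in \cite{IKTY}. What we need is that one particular rotation preserves \eqref{RLLL} and \eqref{TE} together, term by term, without inverting any $R$.

\smallskip\noindent{\bf 1.2.4.}
Theorem~\ref{thm:main} allows any of the five types outside the cut, so it also applies to solutions with sites of type X. For the crossing cut, a rearranged form of \eqref{TE} holds with finite sums (Corollary~\ref{cor:cross}). We make no claim about the other $38$ types at special parameters or under other methods of summation.

\subsection{Organization of the paper}
Section~\ref{sec:cyclic} establishes the cyclic symmetry, which reduces the six non-crossing cuts to two. In Section~\ref{sec:vac} we express a solution through its vacuum block. Theorem~\ref{thm:main} is proved in Section~\ref{sec:proof}, without any explicit formula for $R$. Theorem~\ref{thm:sharp} is proved in Section~\ref{sec:sharp}. The two computations that it needs are given in the appendices.

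\subsection{Notations and convention}\label{sec:notation}
Every space has a distinguished basis. A \emph{matrix} is an arbitrary array, with upper indices for rows and lower indices for columns. It maps finite combinations of basis vectors to possibly infinite ones. A matrix is \emph{bifinite} if each row and each column has finitely many non-zero entries. A product in which at most one factor fails to be bifinite involves only finite sums and is associative. The matrices $X^{\pm1},A,B$ and $L$ are bifinite.

We write $t_\nu$ for transposition in $M_\nu$ alone, and $N\ket m=m\ket m$. Fixing the indices of some sites of type O gives a \emph{block} of a matrix. The block in which all these indices are $0$ is the \emph{vacuum block}. Finally,
\[
P=R_{124},\qquad Q=R_{135},\qquad S=R_{236},\qquad T=R_{456},
\]
\[
p=q^{-2},\qquad [n]=\frac{1-p^n}{1-p},\qquad (x;p)_n=\prod_{m=0}^{n-1}(1-xp^m).
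\]

\section{Cyclic symmetry}\label{sec:cyclic}

\subsection{Rotation of three lines}

\begin{Lemma}\label{lem:dual}
The data \eqref{dual} satisfy \eqref{alg}, and $L^\vee_{\beta\alpha}=rs\,\bigl(L_{\alpha\beta}^{-1}\bigr)^t$, where $t$ acts on $M$ only.
\end{Lemma}

\begin{proof}
The first claim follows by transposing \eqref{alg}. By \eqref{alg}, the operator $rsL^{-1}$ is $s$ on $v_0\otimes v_0$, is $r$ on $v_1\otimes v_1$, and has the middle block
\[
\begin{pmatrix}-q^{-1}H&A\\ B&-qK\end{pmatrix}.
\]
Exchange the two lines and transpose each entry.
\end{proof}

\begin{Proposition}\label{prop:rot3}
If $R$ is a solution for the sites $(1,2,3)$, then $\widetilde R:=R^{t_1t_2}$ is a solution for $(3,1^\vee,2^\vee)$.
\end{Proposition}

\begin{proof}
Relation \eqref{RLLL} is equivalent to $L_2^{-1}L_1^{-1}R\,L_3=L_3R\,L_1^{-1}L_2^{-1}$. Apply $t_1t_2$. This moves the entries of $L_1^{-1}$ and $L_2^{-1}$ to the other side of $R$, and it keeps the order of multiplication in $V^{\otimes3}$. By Lemma~\ref{lem:dual} we obtain
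\[
\widetilde R\,L_2^\vee L_1^\vee L_3=L_3L_1^\vee L_2^\vee\,\widetilde R,
\]
where $L_3,L_1^\vee,L_2^\vee$ act on $\beta\gamma$, $\beta\alpha$, $\gamma\alpha$. This is \eqref{RLLL} for the ordering $(\beta,\gamma,\alpha)$.
\end{proof}

\subsection{Rotation of four lines}

For the ordering $(\beta,\gamma,\delta,\alpha)$, the list \eqref{labels} becomes $(4,5,1^\vee,6,2^\vee,3^\vee)$. By Proposition~\ref{prop:rot3}, the matrices $T,\widetilde P,\widetilde Q,\widetilde S$ are solutions for the triples in positions $124$, $135$, $236$, $456$ of this new list.

\begin{Proposition}\label{prop:rot4}
We have
\[
T\widetilde P\widetilde Q\widetilde S=(TSQP)^{t_1t_2t_3},\qquad
\widetilde S\widetilde Q\widetilde PT=(PQST)^{t_1t_2t_3},
\]
in the sense that corresponding matrix elements are sums of the same terms. Consequently it suffices to prove Theorem~\ref{thm:main} for the cuts $\alpha|\beta\gamma\delta$ and $\alpha\beta|\gamma\delta$.
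\end{Proposition}

\begin{proof}
Each space is acted on by exactly two factors. For $M_1,M_2,M_3$ both are among $P,Q,S$, and transposition reverses their order. For $M_4,M_5,M_6$ one of them is $T$, and their order is unchanged. This proves the two identities. The rotation preserves type O, and it permutes the four cuts with a singleton part transitively. It also exchanges $\alpha\beta|\gamma\delta$ and $\alpha\delta|\beta\gamma$.
\end{proof}

\section{Vacuum blocks}\label{sec:vac}

\subsection{The one-particle sector}

The $L$ operators preserve the span of the vectors in which exactly one line carries $v_1$. We label these vectors by that line. On this span, \eqref{RLLL} reads
\begin{equation}\label{nine}
R\,U'_{\xi\eta}=U_{\xi\eta}\,R,\qquad \xi,\eta\in\{\alpha,\beta,\gamma\},
\end{equation}
where
\begin{align*}
U&=\begin{pmatrix}
r_3K_1K_2& r_2A_1K_3+K_1A_2B_3& r_2A_1A_3+K_1A_2H_3\\
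r_3B_1K_2& r_2H_1K_3+B_1A_2B_3& r_2H_1A_3+B_1A_2H_3\\
r_1r_3B_2& r_1H_2B_3& r_1H_2H_3
\end{pmatrix},\\[1mm]
U'&=\begin{pmatrix}
r_3K_1K_2& r_3A_1K_2& r_1r_3A_2\\
r_2B_1K_3+K_1B_2A_3& r_2H_1K_3+A_1B_2A_3& r_1H_2A_3\\
r_2B_1B_3+K_1B_2H_3& r_2H_1B_3+A_1B_2H_3& r_1H_2H_3
\end{pmatrix}.
\end{align*}
We refer to \eqref{nine} as relation $(\xi\eta)$. Relations $(\alpha\alpha)$ and $(\gamma\gamma)$ give the conservation laws
\begin{equation}\label{cons}
[R,X_1X_2]=[R,X_2X_3]=[R,X_1X_3^{-1}]=0 .
\end{equation}
If one of these three monomials is diagonal, $R$ commutes with every function of it. Since $q$ is not a root of unity, $R$ then preserves $N_1+N_2$, $N_2+N_3$ or $N_1-N_3$, respectively.

\subsection{Two sites of type O}

A matrix $G$ on a site is called a \emph{twist} with constant $\tau\in\C^\times$ if
\[
GX=XG,\qquad GA=\tau AG,\qquad GB=\tau^{-1}BG .
\]
By \eqref{dual}, $G$ is a twist if and only if $G^t$ is a twist of the dual site with the same constant.

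\begin{Lemma}\label{lem:twist}
Let $G\ne0$ be a twist. For the types $\ty O,\ty X,\ty X^\vee$ it is a multiple of $\tau^N$. For the types $\ty Z,\ty Z^\vee$ we have $\tau=q^d$ with $d\in\Z$, and $G$ is a multiple of $X^d$. In particular, twists are bifinite, and twists of the same site commute.
\end{Lemma}

\begin{proof}
By transposition it is enough to treat O, X and Z. For O and X, the relation $GX=XG$ makes $G$ diagonal, and $GA=\tau AG$ fixes the ratio of consecutive entries. For Z, the relation $GA=\tau AG$ shows that $G^a_i=0$ unless $\tau=q^{i-a}$, and $GX=XG$ shows that $G^a_i$ depends only on $i-a$.
\end{proof}

\begin{Proposition}\label{prop:two}
Let $R$ be a solution, choose two of its sites, and suppose that both have type $\ty O$. Let $G$ be the corresponding vacuum block.
\begin{enumerate}
\item $G$ is a twist of the remaining site, and every block of $R$ has the form $\pi(K,H,A,B)\,G$ for a non-commutative polynomial $\pi$. The constant $\tau$ and the coefficients of $\pi$ depend only on the two chosen sites and on the numbers $r,s$ of the remaining one.
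\item If the chosen sites are the first two, then $\tau=\theta_1/\theta_2$, where $\theta_\nu=g_\nu/r_\nu$.
\item If the chosen sites are the first two or the last two, then $R$ is bifinite.
\end{enumerate}
\end{Proposition}

\begin{proof}
Suppose first that the chosen sites are $1,2$. Since $\bra0A_2=0$ and $B_2\ket0=0$, the vacuum blocks of $(\gamma\gamma)$, $(\beta\gamma)$ and $(\gamma\beta)$ are
\[
GX_3=X_3G,\qquad r_1g_2\,GA_3=r_2g_1\,A_3G,\qquad r_2g_1\,GB_3=r_1g_2\,B_3G .
\]
So $G$ is a twist, and (2) holds. By \eqref{cons}, $R(\ket{0,0}\otimes v)=\ket{0,0}\otimes Gv$. The operator $(U'_{\alpha\gamma})^j(U'_{\alpha\beta})^i$ sends $\ket{0,0}\otimes v$ to $c_{ij}\ket{i,j}\otimes v$, where $c_{ij}\neq0$ depends only on the sites $1,2$ and on $r_3$. Hence
\begin{equation}\label{create}
R(\ket{i,j}\otimes v)=c_{ij}^{-1}\,(U_{\alpha\gamma})^j(U_{\alpha\beta})^i\,(\ket{0,0}\otimes Gv),
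\end{equation}
which proves (1) in this case.

In the other cases, one or two applications of Proposition~\ref{prop:rot3} bring the chosen sites to the first two positions. Each application permutes the blocks, keeps the vacuum block in its place, transposes every block, and replaces the remaining site by its dual. Now $(\pi G)^t=G^t\pi^t$, and the twist $G^t$ can be moved to the right of $\pi^t$ at the cost of powers of $\tau$. This proves (1) in general.

Every block is bifinite by (1). In the situation of (3), the sum of the two indices of type O is conserved by \eqref{cons}, so $R$ is bifinite.
\end{proof}

\subsection{One site of type O}

The following statement is needed only in Section~\ref{sec:38}.

\begin{Proposition}\label{prop:one}
Let $R\neq0$ be a solution and let $G$ be its vacuum block for one site of type $\ty O$. Denote the matrices of the other two sites by $X,A,B$ and $X',A',B'$. Then $G\ne0$, it commutes with $X$ and $X'$, and there are $c,c'\in\C^\times$ with
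\begin{equation}\label{oneO}
\begin{aligned}
GA&=c\,AX'G,&\qquad GB&=c^{-1}B{X'}^{-1}G,\\
GA'&=c'A'XG,&\qquad GB'&={c'}^{-1}B'X^{-1}G .
\end{aligned}
\end{equation}
\end{Proposition}

\begin{proof}
The set of asserted relations is unchanged if one of the two sites is replaced by its dual and $G$ is transposed in it. By Proposition~\ref{prop:rot3} we may therefore assume that the chosen site is the second one. Then \eqref{cons} shows that $G$ commutes with $X_1$ and $X_3$. The vacuum blocks of $(\alpha\beta)$, $(\beta\alpha)$, $(\beta\gamma)$ and $(\gamma\beta)$ give \eqref{oneO}, with $c=r_2f_3/(r_3f_2)$ and $c'=r_2g_1/(r_1g_2)$.

Write $R^b_j$ for the blocks. By $(\gamma\alpha)$, the block $R^{b+1}_0$ is a multiple of $R^b_0B_1B_3$. By $(\alpha\gamma)$, the blocks $R^{b}_{j+1}$ are linear expressions in the blocks with lower index $j$. Thus $G=0$ would imply $R=0$.
\end{proof}

\section{The tetrahedron equation for non-crossing types}\label{sec:proof}

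By Proposition~\ref{prop:rot4} we have to treat two cases.
\begin{itemize}
\item[(I)] The sites $1,2,3$ have type O.
\item[(II)] The sites $2,3,4,5$ have type O.
\end{itemize}
By Proposition~\ref{prop:two}(3), the matrices $P,Q,S$ are bifinite in both cases. All sums in \eqref{TE} are therefore finite, and it remains to show that
\[
Y:=PQST-TSQP
\]
vanishes. Let $\ker Y$ be its kernel in the algebraic tensor product $M_1\otimes\dots\otimes M_6$.

\subsection{The product of six $L$ operators}

Put $\mathbb L=L_1L_2L_3L_4L_5L_6$ and $\mathbb L'=L_6L_5L_4L_3L_2L_1$, with the lines as in \eqref{labels}.

\begin{Lemma}\label{lem:six}
We have $Y\mathbb L'=\mathbb LY$. Hence $\ker Y$ is stable under the entries of $\mathbb L'$.
\end{Lemma}

\begin{proof}
The pairs $(L_1,L_6)$, $(L_2,L_5)$ and $(L_3,L_4)$ commute. Record a product of $L$'s by its subscripts. Moving the solutions from left to right through $\mathbb L'$ by \eqref{RLLL} gives
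\begin{align*}
&654321\xrightarrow{T}456321\xrightarrow{S}452361=425316\xrightarrow{Q}421356\xrightarrow{P}124356=123456,\\
&654321=653421\xrightarrow{P}653124\xrightarrow{Q}613524=163254\xrightarrow{S}123654\xrightarrow{T}123456 .
\end{align*}
Each step is legitimate because all factors other than $T$ are bifinite.
\end{proof}

Multiplying the $4\times4$ matrices of the one-particle sector, we find
\begin{equation}\label{entries}
\begin{gathered}
\mathbb L'_{\alpha\beta}\doteq A_1K_2K_3,\qquad
\mathbb L'_{\alpha\gamma}\doteq A_2K_3,\qquad
\mathbb L'_{\alpha\delta}\doteq A_3,\\
\mathbb L'_{\beta\gamma}\doteq r_3H_2A_4K_5+r_4A_2B_3A_5,\qquad
\mathbb L'_{\beta\delta}\doteq H_3A_5,
\end{gathered}
\end{equation}
where $\doteq$ means equality up to a product of $r_\nu$'s. Call a basis vector a \emph{cut vacuum} if its indices at the sites of the cut are all $0$.

\begin{Lemma}\label{lem:gen}
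If $Y$ annihilates all cut vacua, then $Y=0$.
\end{Lemma}

\begin{proof}
In case (I), the first three operators in \eqref{entries} raise the indices of the sites $1,2,3$ with non-zero coefficients and change no other index. In case (II), first apply a power of $\mathbb L'_{\beta\gamma}$ to a cut vacuum. Since $B_3\ket0=0$, this only raises the index of site $4$. Then raise the indices of the sites $2,3,5$ by $\mathbb L'_{\alpha\gamma}$, $\mathbb L'_{\alpha\delta}$ and $\mathbb L'_{\beta\delta}$. In both cases we reach a non-zero multiple of every basis vector, and Lemma~\ref{lem:six} applies.
\end{proof}

In both cases each of $P,Q,S,T$ preserves the sum of the indices in the cut, by \eqref{cons}. So on cut vacua each factor may be replaced by its vacuum block. We denote these blocks by $G_P,G_Q,G_S,G_T$.

\subsection{Case (I)}

By Proposition~\ref{prop:two}, the blocks $G_P,G_Q,G_S$ are twists of the sites $4,5,6$ with constants
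\[
\tau_4=\theta_1/\theta_2,\qquad \tau_5=\theta_1/\theta_3,\qquad \tau_6=\theta_2/\theta_3,\qquad\text{so that}\quad \tau_5=\tau_4\tau_6 .
\]
On cut vacua $Y$ acts as $\Gamma T-T\Gamma$, where $\Gamma=G_P\otimes G_Q\otimes G_S$. We may assume $\Gamma\neq0$. Call a site diagonal if its $X$ is diagonal, and apply Lemma~\ref{lem:twist}.

If at least two of the sites $4,5,6$ are not diagonal, then two of the constants lie in $q^\Z$, and hence all three do. In this case $\Gamma$ is a multiple of $(X_4X_5)^d(X_5X_6)^e$, where $\tau_4=q^d$ and $\tau_6=q^e$. In the remaining cases $\Gamma$ is a multiple of
\[
\begin{array}{ll}
\tau_4^{N_4+N_5}\,\tau_6^{N_5+N_6}&\text{if all three sites are diagonal},\\[1mm]
(X_4X_5)^d\,\tau_6^{N_5+N_6}&\text{if only $4$ is not diagonal, with }\tau_4=q^d,\\[1mm]
\tau_4^{N_4-N_6}\,(X_5X_6)^d&\text{if only $5$ is not diagonal, with }\tau_5=q^d,\\[1mm]
\tau_4^{N_4+N_5}\,(X_5X_6)^d&\text{if only $6$ is not diagonal, with }\tau_6=q^d.
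\end{array}
\]
Each of these expressions commutes with $T$ by \eqref{cons}. Lemma~\ref{lem:gen} gives $Y=0$.

\subsection{Case (II)}

Now $G_P,G_Q$ are twists of site $1$, and $G_S,G_T$ are twists of site $6$. On cut vacua $Y$ acts as
\[
G_PG_Q\otimes G_SG_T-G_QG_P\otimes G_TG_S,
\]
which is zero by Lemma~\ref{lem:twist}. Again $Y=0$. This completes the proof of Theorem~\ref{thm:main}.\qed

\subsection{A finite equation for the crossing cut}

The following identity is what \eqref{TE} would become if $P$ and $Q$ could be inverted and moved to the other side.

\begin{Corollary}\label{cor:cross}
Suppose that the sites $1,3,4,6$ have type $\ty O$. Let $S,T$ be solutions, and let $\overline P,\overline Q$ be matrices on the sites $124$ and $135$ with
\[
\overline P\,L_1L_2L_4=L_4L_2L_1\,\overline P,\qquad \overline Q\,L_1L_3L_5=L_5L_3L_1\,\overline Q .
\]
Then $\overline Q\,\overline P\,TS=ST\,\overline P\,\overline Q$, and all sums in this identity are finite.
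\end{Corollary}

\begin{proof}
Let $1'$ be the site whose dual is $1$, placed on the pair $\beta\alpha$. By Lemma~\ref{lem:dual}, $L_1^t$ is a non-zero multiple of $L_{1'}^{-1}$. Applying $t_1$ to the relation for $\overline P$ gives
\[
L_{1'}^{-1}\,\overline P^{\,t_1}L_2L_4=L_4L_2\,\overline P^{\,t_1}L_{1'}^{-1}.
\]
So $\overline P^{\,t_1}$ is a solution for $(1',4,2)$. In the same way $\overline Q^{\,t_1}$ is a solution for $(1',5,3)$. For the ordering $(\beta,\alpha,\gamma,\delta)$ the list of sites is $(1',4,5,2,3,6)$. It has type O in positions $1,2,5,6$, so it is non-crossing. Theorem~\ref{thm:main} gives $\overline P^{\,t_1}\overline Q^{\,t_1}TS=ST\,\overline Q^{\,t_1}\overline P^{\,t_1}$. Now apply $t_1$.
\end{proof}

\section{The remaining types}\label{sec:sharp}

\subsection{The type OZOOZO}

Fix the external indices of the sites $(1,3,4,6)$ to be $(1,0,0,0)$ below and $(0,1,0,0)$ above. By \eqref{cons}, the internal indices of type O are then determined by the internal index $n\geq 0$ of site $4$. Displaying only indices of type O, the two sides of \eqref{TE} are the sums over $n$ of
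\[
W_n=P^{0,0}_{n,n}\,Q^{n,1}_{1,n}\,S^{n,0}_{0,n}\,T^{n,n}_{0,0},\qquad
W'_n=T^{0,0}_{n,n}\,S^{1,n}_{n+1,0}\,Q^{0,n+1}_{n+1,0}\,P^{n+1,n}_{1,0}.
\]
These are products of bifinite matrices on $M_2\otimes M_5$. Put
\[
\Gamma=G_PG_S\otimes G_QG_T,\qquad x=-\frac{K_2H_2}{qr_2s_2},\qquad y=-\frac{K_5H_5}{qr_5s_5}.
\]

\begin{Proposition}\label{prop:loop}
There is a constant $C\ne0$, independent of $n$, such that $A_5W_n=C\,u_n(x,y)\,\Gamma$ and $A_5W'_n=C\,u'_n(x,y)\,\Gamma$, where
\begin{equation}\label{un}
u_n=p^n(x;p)_n(y;p)_n\bigl(1-[n+1]\,y\bigr),\qquad
u'_n=p^n[n+1]\,x\,(x;p)_n(y;p)_{n+1}.
\end{equation}
\end{Proposition}

\begin{proof}
Let $\mathcal A_\nu$ be the abstract algebra generated by $K,A,B$, subject to $KA=qAK$, $KB=q^{-1}BK$ and the last two relations in \eqref{alg}, with $H=(g_\nu/f_\nu)K$ and $rs=r_\nu s_\nu$. By Proposition~\ref{prop:two}(1) and Lemma~\ref{lem:twist},
\[
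W_n=w_n\Gamma,\qquad W'_n=w'_n\Gamma,\qquad w_n,w'_n\in\mathcal A_2\otimes\mathcal A_5 .
\]
The elements $w_n,w'_n$ do not change if the sites $2$ and $5$ are replaced by sites of type O with the same $r$, $s$ and $g/f$, and $P,Q,S,T$ by solutions for the new sites.

The algebra $\mathcal A_\nu$ is spanned by the monomials $A^dK^e$ and $B^{d+1}K^e$ with $d,e\ge0$. They act linearly independently on a site of type O, because $q$ is not a root of unity. It therefore suffices to prove the two formulas when all six sites have type O, for one choice of non-zero solutions. This is done in Appendix~\ref{app:O}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(1)]
The four solutions are non-zero, so their vacuum blocks are non-zero by Proposition~\ref{prop:two}. By Lemma~\ref{lem:twist}, $\Gamma$ is a non-zero multiple of $X_2^dX_5^e$ for some integers $d,e$. Moreover $x$ and $y$ are multiples of $X_2^2$ and $X_5^2$, and $A_5$ is diagonal and invertible. Thus the matrix element from $\ket{0,0}$ to $\ket{-d,-e}$ extracts the constant terms of $u_n$ and $u'_n$, up to a common non-zero factor. These are $u_n(0,0)=p^n$ and $u'_n(0,0)=0$.
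\end{proof}

\begin{Remark}
The whole discrepancy can be computed. From \eqref{un},
\[
u_n-u'_n=[n+1](x;p)_{n+1}(y;p)_{n+1}-[n](x;p)_n(y;p)_n .
\]
For $|q|>1$ this gives $\sum_{n}(u_n-u'_n)=(x;p)_\infty(y;p)_\infty/(1-p)$. The product vanishes on the Fock spectrum $x=q^{2j}$, $j\ge0$, as Theorem~\ref{thm:main} requires.
\end{Remark}

\subsection{The other 38 types}\label{sec:38}

We keep the assumptions of Theorem~\ref{thm:sharp}(2). In this subsection all indices of type O, internal and external, are set to $0$.

\begin{Lemma}\label{lem:ratio}
Let $R\ne0$ be a solution with at least two sites of type $\ty Z$, the remaining site being of type $\ty O$ or $\ty Z$. There is a residue class modulo $2$ of the tuple of indices of type $\ty Z$ on which $R$ has no zero entry. If $|q|\neq1$ and $n$ is one of these indices, then on this class
\begin{equation}\label{ratio}
\frac{R|_{n\to n+2}}{R}=C\,q^{en+\ell}\bigl(1+O(q^{-n})\bigr)\qquad\text{as }|q^n|\to\infty,
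\end{equation}
the other indices being fixed. Here $C\ne0$ and $e\in\Z$ are independent of the values of the indices, and $\ell$ is a non-zero integral linear form in the other indices of type $\ty Z$. The integers $e$ for the upper and the lower index of a site are negatives of each other.
\end{Lemma}

\begin{proof}
If one site has type O, Proposition~\ref{prop:one} gives
\[
G^{b,b'}_{j,j'}=C_0\,c^{\,j'-b'}\,{c'}^{\,j-b}\,q^{-(b-j)(b'-j')},\qquad C_0\neq0 .
\]
No entry vanishes, and \eqref{ratio} holds with $e=0$ and $\ell=\pm2(b'-j')$ or $\pm2(b-j)$. The type ZZZ is treated in Appendix~\ref{app:Z}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(2)]
Regard the sites as the edges of the complete graph on $P,Q,S,T$. For the $38$ types, there are at least three edges of type Z and they do not form a star. A graph in which every edge has an end of degree one is a disjoint union of stars, and on four vertices such a graph with three or more edges is a single star. Hence some site of type Z is shared by two factors $R,R'$ each of which has at least two sites of type Z.

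Let $n$ be the internal index of this site. It is the only index common to $R$ and $R'$. Choose their other ten indices, and the parity of $n$, so that $F(n)=RR'$ never vanishes. This is possible by Lemma~\ref{lem:ratio}, since in type ZZZ the conditions on the indices only prescribe the parities of $a+c-j$ and $b-i-k$.

Next we make the other two factors non-zero. Set the one remaining internal index to $0$. The three external indices of each of these factors occur nowhere else. If the factor has a site of type O, its external indices of type Z can be chosen so that it is non-zero, by Lemma~\ref{lem:twist}, Proposition~\ref{prop:two} and the proof of Lemma~\ref{lem:ratio}. Suppose that it has type ZZZ. In $PQST$ the external indices of $P,Q,S,T$ are, in the notation $R^{a,b,c}_{i,j,k}$,
\[
(a,b,c),\qquad (i,b,c),\qquad (i,j,c),\qquad (i,j,k),
\]
and in $TSQP$ they are the complementary triples. Each triple meets both $\{a,c,j\}$ and $\{b,i,k\}$, so both parities can be adjusted. Thus on either side of \eqref{TE} some matrix element contains all the terms $F(n)$, multiplied by a fixed non-zero number. This proves the first assertion.

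Let $|q|\neq1$. Put $\varepsilon=1$ if $|q|>1$ and $\varepsilon=-1$ otherwise. By \eqref{ratio},
\[
F(n+2)/F(n)\sim C\,q^{en+\ell}\qquad(n\to\varepsilon\infty),
\]
where $\ell$ is a non-zero linear form in the other ten indices. On one side of \eqref{TE}, $n$ is an upper index of $R$ and a lower index of $R'$. On the other side the roles are exchanged, and $e$ changes sign. Choose a side with $\varepsilon e\ge0$. If $e=0$, also choose the ten indices, within their residue classes, so that $|Cq^\ell|^{\varepsilon}>1$. In either case $|F(n)|\to\infty$ as $n\to\varepsilon\infty$.
\end{proof}

\appendix

\section{Matrix elements of type OOO}\label{app:O}

\subsection{Dependence on the parameters}

Let $L^0$ be the $L$ operator of type O with $r=s=f=1$, $g=-q$ and $A\ket m=\ket{m+1}$. We use the known fact that \eqref{RLLL} has a solution $\cR$ for three such sites with $\cR^{0,0,0}_{0,0,0}=1$ \cite{BS,KV,KMY}. Its vacuum block for the first two sites is the identity, by Proposition~\ref{prop:two}(2) and Lemma~\ref{lem:twist}. Hence \eqref{create} gives
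\begin{equation}\label{R0}
\cR\ket{i,j,k}=(A_1A_3-qX_1A_2X_3)^j\,(A_1X_3+X_1A_2B_3)^i\,\ket{0,0,k}.
\end{equation}

For a general site of type O put $\kappa=f/r$ and $\lambda=-g/(qr)$, and rescale the basis so that $A\ket m=r\lambda\ket{m+1}$. Such a rescaling only affects the constant in Proposition~\ref{prop:loop}. As observed in \cite{BS}, the parameters enter the solution only through power factors. We need their exact form.

\begin{Lemma}
For three sites of type $\ty O$, a solution is given by
\begin{equation}\label{chi}
R^{a,b,c}_{i,j,k}=\chi\,\cR^{a,b,c}_{i,j,k},\qquad
\chi=\kappa_1^{\,b}\,(\lambda_1/\lambda_2)^c\,(\kappa_3/\kappa_2)^i\,\lambda_3^{\,j}.
\end{equation}
\end{Lemma}

\begin{proof}
Let $hv_m=mv_m$. Then $L_{\alpha\beta}=rL^0_{\alpha\beta}D$ with $D=\kappa^{h_\alpha}\lambda^{h_\beta}$. Conjugating $L^0_{\alpha\beta}$ by $z^{h_\alpha}$ or by $z^{-h_\beta}$ is the same as conjugating it by $z^N$. Moving the $D_\nu$ to the right, we get
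\begin{align*}
L_1L_2L_3&=r_1r_2r_3\,E\,L^0_1L^0_2L^0_3\,E^{-1}D_1D_2D_3,& E&=\kappa_1^{N_2}(\lambda_1/\lambda_2)^{N_3},\\
L_3L_2L_1&=r_1r_2r_3\,E'L^0_3L^0_2L^0_1\,{E'}^{-1}D_1D_2D_3,& E'&=(\kappa_2/\kappa_3)^{N_1}\lambda_3^{-N_2}.
\end{align*}
Hence $E\,\cR\,{E'}^{-1}$ is a solution.
\end{proof}

\subsection{Completion of the proof of Proposition~\ref{prop:loop}}

Let all six sites have type O, take the solutions \eqref{chi}, and apply $W_n$ and $W'_n$ to $\ket{j,m}\in M_2\otimes M_5$. Here $x=q^{2j}$ and $y=q^{2m}$. In each bracket of \eqref{R0} the two summands $q^2$-commute, so the $q$-binomial theorem gives the following elements. We write $(n)!=(q^2;q^2)_n$ and list the factors in the order in which they act.
\[
\renewcommand{\arraystretch}{1.6}
\begin{array}{c|c|l|l}
&&\text{element of }\cR&\chi\\ \hline
W_n&T&\cR^{n,m-n,n}_{0,m,0}=(-q)^{m-n}(y;p)_n/(n)!&\kappa_4^{m-n}(\lambda_4/\lambda_5)^n\lambda_6^m\\
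&S&\cR^{j-n,n,0}_{j,0,n}=(x;p)_n&\kappa_2^n(\kappa_6/\kappa_3)^j\\
&Q&\cR^{n,1,m-1}_{1,n,m-n}=1-[n+1]\,y&\kappa_1(\lambda_1/\lambda_3)^{m-1}(\kappa_5/\kappa_3)\lambda_5^n\\
&P&\cR^{0,j,0}_{n,j-n,n}=(-q)^{j-n}(n)!&\kappa_1^j(\kappa_4/\kappa_2)^n\lambda_4^{j-n}\\ \hline
W'_n&P&\cR^{n+1,j-n,n}_{1,j,0}=(-q^2)^{j-n}(x;p)_n/(n)!&\kappa_1^{j-n}(\lambda_1/\lambda_2)^n(\kappa_4/\kappa_2)\lambda_4^j\\
&Q&\cR^{0,n+1,m-n-1}_{n+1,0,m}=(y;p)_{n+1}&(\kappa_1\kappa_5/\kappa_3)^{n+1}(\lambda_1/\lambda_3)^{m-n-1}\\
&S&\cR^{j,1,n}_{j-n,n+1,0}=-q^{j+n+1}[n+1]&\kappa_2(\lambda_2/\lambda_3)^n(\kappa_6/\kappa_3)^{j-n}\lambda_6^{n+1}\\
&T&\cR^{0,m-1,0}_{n,m-n-1,n}=(-q)^{m-n-1}(n)!&\kappa_4^{m-1}(\kappa_6/\kappa_5)^n\lambda_6^{m-n-1}
\end{array}
\]
The products of the elements of $\cR$ are $(-q)^{j+m}u_n$ and $(-q)^{j+m}u'_n$. In both halves of the table the product of the factors $\chi$ is
\[
C_1\,\omega_2^{\,j}\,\omega_5^{\,m},\qquad
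C_1=\frac{\kappa_1\kappa_5\lambda_3}{\kappa_3\lambda_1},\qquad
\omega_2=\frac{\kappa_1\lambda_4\kappa_6}{\kappa_3},\qquad
\omega_5=\frac{\kappa_4\lambda_6\lambda_1}{\lambda_3}.
\]
On the other hand, \eqref{R0} and \eqref{chi} give $\Gamma\ket{j,m}=(-q)^{j+m}\omega_2^{\,j}\omega_5^{\,m}\ket{j,m}$. Since $A_5\ket{m-1}=r_5\lambda_5\ket m$, the two formulas hold with $C=C_1r_5\lambda_5$. If an index in one half of the table is negative, the corresponding term is absent and the corresponding polynomial in \eqref{un} vanishes at $(q^{2j},q^{2m})$. So the formulas hold for all $j,m\ge0$.\qed

\section{Ratios of matrix elements of type ZZZ}\label{app:Z}

Put
\begin{gather*}
d_1=a+c-j,\qquad d_2=b-i-k,\qquad d_3=j-b+\omega,\qquad d_4=j-b-\omega,\\
\omega=c-a+i-k .
\end{gather*}
We quote the following result from \cite[Section~3.1]{KMY}. For generic parameters, on each of the four classes defined by the parities of $d_1$ and $d_2$, every solution of type ZZZ is a constant multiple of
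\begin{equation}\label{ZZZ}
q^{\varphi}\,\prod_{\nu=1}^4\zeta_\nu^{d_\nu/2}\cdot
\frac{\Phi_{d_2}(z_2)\,\Phi_{d_3}(z_3)\,\Phi_{d_4}(z_4)}{\Phi_{-d_1}(z_1)\,\Phi_{d_3+d_4}(z_3z_4)} .
\end{equation}
Here the $\zeta_\nu$ are Laurent monomials in the parameters, the non-zero numbers $\Phi_m(z)$ satisfy $\Phi_{m+2}(z)=(1-zq^m)\Phi_m(z)$, and, with $w_\nu=-qf_\nu/g_\nu$,
\[
z_1=\frac{q^2r_1r_3}{r_2},\qquad z_2=\frac{s_1s_3}{s_2},\qquad
z_3=\frac{r_3w_2}{s_3w_1},\qquad z_4=\frac{r_1w_3}{s_1w_2}.
\]
The exponent is given by
\begin{align*}
4\varphi&=(d_1-d_2)(d_1+d_2+d_3+d_4)+d_3d_4-4d_1\\
&=(a+c-b)^2-(i+k-j)^2+(j-b)^2-\omega^2-4d_1 .
\end{align*}
This is the only place where genericity is used. It includes the condition that none of $z_1,\dots,z_4,z_3z_4$ lies in $q^\Z$, so \eqref{ZZZ} has no zeros.

Increase one index $n$ by $2$. Then \eqref{ZZZ} is multiplied by a non-zero constant, by a power of $q$ that comes from $\varphi$, and by finitely many factors $(1-zq^m)^{\pm1}$. As $|q^n|\to\infty$, a binomial $1-zq^m$ tends to $1$ if $n$ has a negative coefficient in $m$. It is asymptotic to $-zq^m$ if the coefficient is positive. Up to additive constants, the resulting exponents of $q$ are as follows.
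\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|c|c|c|c}
n&\text{from }\varphi&\text{from the }\Phi\text{'s}&en+\ell&e\\ \hline
a&a+c-b+\omega&d_4&a+c+j-2b&1\\
b&2b-a-c-j&d_2&3b-a-c-i-j-k&3\\
c&a+c-b-\omega&d_3&a+c+j-2b&1\\
i&j-i-k-\omega&d_3&2j-b-i-k&-1\\
j&i+k-b&d_1-d_3-d_4&a+b+c+i+k-3j&-3\\
k&j-i-k+\omega&d_4&2j-b-i-k&-1
\end{array}
\]
In every row $\ell\ne0$, and the values of $e$ for $(a,i)$, $(b,j)$ and $(c,k)$ are opposite. This proves Lemma~\ref{lem:ratio} for the type ZZZ.\qed

\end{document}
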